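\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal}

\newcommand{\G}{\Gamma}
\newcommand{\vark}{\varkappa}
\newcommand{\varf}{\varphi}
\newcommand{\vare}{\varepsilon}
\newcommand{\Sg}{\Sigma}
\newcommand{\GS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BP}{\mathbf P}
\newcommand{\Hfin}{\CH_{\mathrm{fin}}}
\newcommand{\Hcomp}{H^1_{\mathrm{comp}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral estimates on metric graphs: a short proof]
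{On the Schatten class criterion for Schr\"odinger type operators
on metric graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a metric graph of bounded geometry whose dimension at infinity
is $D>2$. Rozenblum and Solomyak characterized the potentials $V\ge0$ on
$\G$ for which the Birman--Schwinger operator is bounded, is compact, or
lies in a Schatten or weak Schatten class of order $q>1/2$. Their criterion
is stated in terms of a discrete operator on the underlying combinatorial
graph. We derive it, together with the Weyl asymptotics at $q=1/2$, from
three inequalities for counting functions, each proved directly in a few
lines. Neither interpolation, nor embedding theorems, nor any previously
known eigenvalue estimate is used.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Since Birman's work \cite{Bir61}, it has been customary to count the
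negative eigenvalues of $-\Delta-\alpha V$, for all $\alpha>0$ at once,
through the spectrum of one operator $\BB_V$. The growth of their number as
$\alpha\to\infty$ is then read off from the class of compact operators that
contains $\BB_V$.

For generators of positivity preserving semigroups, estimates of $\BB_V$
in terms of the heat kernel were obtained by Rozenblum and Solomyak in
\cite{RS97}. The same authors studied the lattice $\Z^d$ in \cite{RS09} and
general graphs in \cite{RS10}. The principal result of \cite{RS10},
Theorem~5.3, says that on a metric graph the class of $\BB_V$ is decided by
the discrete potential whose values are the integrals of $V$ over the stars
of the vertices. Theorem~5.5 there adds the Weyl formula. The proofs split
the energy space into a piecewise linear part and a Dirichlet part, which
are studied separately. They rely on the Varopoulos theory \cite{VCS}, on
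the Birman--Solomyak eigenvalue estimate for an interval \cite{BSlect}, on
the abstract Rozenblum--Lieb--Cwikel (RLC) estimate of \cite{RS97}, and on
real interpolation of operator ideals. Short proofs of the RLC estimate
have appeared since then, see \cite{Fr,HKRV}, but they replace only one of
these ingredients. A different link between metric and discrete graphs, for
interactions placed at the vertices, is developed in \cite{EKMN}.

Here we prove both theorems without the splitting and without quoting any
of the results just listed. The central step is Lemma~\ref{compare}. After
a controlled number of linear conditions are imposed, a function on the
metric graph may be replaced, on each star, by its value at the center.
This single observation compares the metric and the discrete operators in
both directions. It is complemented by an upper bound for the discrete
operator (Theorem~\ref{discr}) and by a lower bound common to the two
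operators (Lemma~\ref{lower}). All operator classes are then treated
simultaneously, by summing dilations of one distribution function. The
threshold $q>1/2$ comes from the convergence of $\sum k^{-2q}$, and the
threshold $q<D/2$ from that of $\int_0^1t^{-2q/D}dt$. The outcome is stated
in Theorems~\ref{main} and~\ref{weyl}. From outside we take only the
spectral theorem and the variational principle.

Our contribution is the two-way comparison and the resulting organization
of the proof; several of the devices are borrowed. The proof of
Theorem~\ref{discr} is Cwikel's splitting into a bounded and a
Hilbert--Schmidt part \cite{Cw}, in the simplified form of Hundertmark,
Kunstmann, Ried and Vugalter \cite{HKRV}, with the heat semigroup in place
of their Fourier multiplier. The estimate itself is known in substance: for
the separate count of the large values of the potential, see \cite{MV} and
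\cite[Section~3.1]{BPL}. Cutting an edge into intervals with small
$|I|\int_IV$, and the approximation argument for the Weyl formula, go back
to Birman and Solomyak \cite{BSlect}. The test functions in
Lemma~\ref{lower} are a variant of those in \cite[Lemma~5.2]{RS10}.

\section{Operators generated by quadratic forms}\label{forms}
\subsection{The counting function}
Let $H$ be a pre-Hilbert space with the metric form $\ba$, and let
$\bb\ge0$ be a quadratic form on $H$. For $s>0$ we write $n(s,\BB)$ for the
supremum of the dimensions of the finite-dimensional subspaces
$\CF\subset H$ such that
\[ \bb[u]>s\,\ba[u],\qquad 0\ne u\in\CF. \]
The form $\bb$ is bounded exactly when $n(s,\BB)=0$ for some $s$. In this
case it generates a bounded operator $\BB\ge0$ in the completion of $H$,
and by the variational principle $n(s,\BB)$ is the dimension of the
spectral subspace of $\BB$ for $(s,\infty)$; see \cite{BSbook}. We use the
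notation $n(s,\BB)$ for unbounded forms as well.

\begin{lem}\label{var}
Let $(H,\ba,\bb)$ and $(H',\ba',\bb')$ be two such triples, let
$\CL\subset H$ have codimension at most $k$, and let $c>0$, $r\ge0$.
Suppose that a linear map $R:\CL\to H'$ satisfies
\[ \ba'[Ru]\le\ba[u],\qquad \bb[u]\le c\,\bb'[Ru]+r\,\ba[u],
\qquad u\in\CL. \]
Then $n(cs+r,\BB)\le n(s,\BB')+k$ for all $s>0$.
\end{lem}
\begin{proof}
Let $\bb>(cs+r)\ba$ on $\CF\setminus\{0\}$. For $0\ne u\in\CF\cap\CL$ we
get $\bb'[Ru]>s\,\ba[u]\ge s\,\ba'[Ru]$. So $R$ is injective on
$\CF\cap\CL$, and $\dim(\CF\cap\CL)\le n(s,\BB')$.
\end{proof}

\subsection{Classes of operators and of sequences}\label{classes}
For a non-negative sequence $x=\{x_j\}$ put $\nu(s,x)=\#\{j:x_j>s\}$. In
each row of the table below, an operator $\BB$ (a sequence $x$) belongs to
the indicated class if and only if the function $N=n(\cdot,\BB)$
(respectively, $N=\nu(\cdot,x)$) has the property in the last column. We
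then say that $N$ is \emph{of the corresponding type}.
\[
\begin{array}{l|l|l}
\text{operators}&\text{sequences}&\text{property of }N\\ \hline
\text{bounded}&\ell^\infty&N(s)=0\text{ for large }s\\
\text{compact}&c_0&N(s)=0\text{ for large }s,\ N(s)<\infty
\text{ for all }s\\
\GS_q&\ell^q&[N]:=q\int_0^\infty s^{q-1}N(s)\,ds<\infty\\
\Sg_q&\ell^q_w&[N]:=\sup_{s>0}s^qN(s)<\infty
\end{array}
\]
Here $\GS_q$ is the Schatten class and $\Sg_q=\GS_{q,w}$ is its weak
analogue; $[N]$ is the $q$-th power of the quasi-norm of $\BB$ or of $x$.
Since a counting function is non-increasing and integer-valued, and
$s^qN(s)\le[N]$, the last two properties include the first two.

Every type is preserved under sums, constant factors, dilations
$N\mapsto N(c\,\cdot)$, and passage to a smaller function. Moreover,
$[N(c\,\cdot)]=c^{-q}[N]$, and so for either meaning of $[N]$ and any
positive measure $\mu$,
\begin{equation}\label{mink}
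\Bigl[\int N(c(t)\,\cdot)\,d\mu(t)\Bigr]\le[N]\int c(t)^{-q}\,d\mu(t).
\end{equation}

\section{Combinatorial graphs}\label{comb}
Let $G$ be an infinite, connected, locally finite graph without loops or
multiple edges, with vertex set $\CV$, edge set $\CE$ and weights $g_e>0$.
The form
\[ \ba_G[f]=\sum_{e=(v,v')\in\CE}g_e|f(v)-f(v')|^2, \]
taken on all $f\in\ell^2(\CV)$ for which it is finite, defines a
self-adjoint operator $\BA\ge0$. Let $P(t;v,v')$ be the kernel of
$\BP(t)=\exp(-t\BA)$. The standing assumption, here as in \cite{RS10}, is
that $\sup_{v,v'}P(t;v,v')=O(t^{-D/2})$ as $t\to\infty$, for some $D>2$.
We use only its consequence
\begin{equation}\label{D}
P(t;v,v)\le\min\{1,Mt^{-D/2}\},\qquad t>0,\ v\in\CV;\qquad D>2.
\end{equation}

Let $\Hfin$ be the space of finitely supported functions on $\CV$, with the
metric form $\ba_G$. By the spectral theorem and \eqref{D}, for $\tau\ge0$
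\[ \|\BA^{-1/2}\BP(\tau)\delta_v\|^2=\int_{2\tau}^\infty P(t;v,v)\,dt
<\infty. \]
Since $(\BP(\tau)f)(v)=(\BA^{1/2}f,\BA^{-1/2}\BP(\tau)\delta_v)$, this gives
\begin{equation}\label{tail}
|(\BP(\tau)f)(v)|^2\le C\min\{1,\tau^{1-D/2}\}\,\ba_G[f],\qquad f\in\Hfin,
\end{equation}
with $C=C(M,D)$. For $\tau=0$ this reads $|f(v)|^2\le C\ba_G[f]$, so the
completion $\CH(G)$ of $\Hfin$ consists of functions. A discrete potential
$W\ge0$ defines on $\Hfin$ the form $\bb_W[f]=\sum_vW(v)|f(v)|^2$, and
$\BB_W$ is the associated Birman--Schwinger operator in $\CH(G)$.

\begin{thm}\label{discr}
Assume \eqref{D}. Then, with $C=C(M,D)$,
\begin{equation}\label{rlc}
n(2s,\BB_W)\le C\sum_{v\in\CV}\min\{1,(W(v)/s)^{D/2}\},\qquad s>0.
\end{equation}
Consequently, for $0<q<D/2$, $W\in\ell^q$ implies $\BB_W\in\GS_q$, and
$W\in\ell^q_w$ implies $\BB_W\in\Sg_q$.
\end{thm}
\begin{proof}
Put $Y=\{v:0<W(v)\le s\}$, and $\tau_v=s/W(v)$ for $v\in Y$. We have
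$f-\BP(\tau)f=\int_0^\tau\BA\BP(t)f\,dt$, so the Cauchy--Schwarz inequality
and the spectral theorem give
\[ \sum_{v\in Y}W(v)\,|f(v)-(\BP(\tau_v)f)(v)|^2
\le s\int_0^\infty\|\BA\BP(t)f\|^2dt=\frac s2\,\ba_G[f]. \]
Hence, if $f\in\Hfin$ vanishes on the set $\{W>s\}$,
\begin{equation}\label{split}
\bb_W[f]\le s\,\ba_G[f]+2\sum_{v\in Y}W(v)\,|(\BP(\tau_v)f)(v)|^2.
\end{equation}

Let $\bb_W>2s\,\ba_G$ on $\CF\setminus\{0\}$. The functions in $\CF$ that
vanish on $\{W>s\}$ form a subspace of dimension $m\ge\dim\CF-\nu(s,W)$.
Choose an $\ba_G$-orthonormal basis $f_1,\dots,f_m$ in it. The sum
$\sum_j|(\BP(\tau_v)f_j)(v)|^2$ is the squared norm of the functional
$f\mapsto(\BP(\tau_v)f)(v)$ on this subspace, and by \eqref{tail} it is at
most $C\tau_v^{1-D/2}$. Adding up \eqref{split} for $f_1,\dots,f_m$, we
obtain
\[ 2sm\le sm+2Cs\sum_{v\in Y}(W(v)/s)^{D/2}, \]
which proves \eqref{rlc}.

The sum in \eqref{rlc} equals $\int_0^1\nu(t^{2/D}s,W)\,dt$. The last
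assertion therefore follows from \eqref{mink}, because
$\int_0^1t^{-2q/D}dt<\infty$.
\end{proof}

\section{Metric graphs: comparison with the discrete operator}\label{metric}
\subsection{The Birman--Schwinger operators}
Let $\G$ be a metric graph whose edge lengths satisfy
\begin{equation}\label{len}
0<l_-\le l_e\le l_+<\infty,\qquad e\in\CE.
\end{equation}
We suppose that its combinatorial graph $G$, with the weights
$g_e=l_e^{-1}$, is as in Section~\ref{comb} and satisfies \eqref{D}. The
star $\CS(v)$ is the union of the edges incident to $v$.

Let $\Hcomp$ be the space of continuous, compactly supported functions on
$\G$ that belong to $H^1$ on each edge, with the metric form
$\ba_\G[\varf]=\int_\G|\varf'|^2dy$. Write $R\varf$ for the restriction of
$\varf$ to $\CV$, and $Jf$ for the extension of $f\in\Hfin$ that is linear
on each edge. Then
\begin{equation}\label{RJ}
\ba_G[R\varf]\le\ba_\G[\varf],\qquad \ba_\G[Jf]=\ba_G[f],\qquad RJf=f.
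\end{equation}
All we need to know about an interval $I$ is the inequality
\begin{equation}\label{osc}
|\varf(y)-\varf(z)|^2\le|I|\int_I|\varf'|^2,\qquad y,z\in I.
\end{equation}
Together with \eqref{tail} for $\tau=0$, it yields
$\sup|\varf|^2\le C\ba_\G[\varf]$. Thus the completion $\CH^1(\G)$ of
$\Hcomp$ is a space of functions.

Let $V\ge0$ be integrable on each edge. The operator $\BB_V$ in $\CH^1(\G)$
is generated by the form $\bb_V[\varf]=\int_\G V|\varf|^2dy$. If this form
is bounded on $\Hcomp$, its extension to $\CH^1(\G)$ is given by the same
integral, since convergence in $\CH^1(\G)$ implies uniform convergence.
Following \cite{RS10}, we introduce the sequences $\eta=\eta_V$ and
$\vark=\vark_V$:
\[ \eta(e)=l_e\int_eV\,dy,\quad e\in\CE;\qquad
\vark(v)=\int_{\CS(v)}V\,dy,\quad v\in\CV. \]
The discrete potential $\vark$ defines the operator $\BB_\vark$ in
$\CH(G)$.

\subsection{The comparison lemma}
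The error in replacing one of the two operators by the other is measured by
\[ Z(s)=\sum_{k=1}^\infty\nu(k^2s,\eta). \]

\begin{lem}\label{compare}
For every $s>0$,
\begin{equation}\label{both}
\begin{split}
n(8s,\BB_V)&\le n(s,\BB_\vark)+3Z(s),\\
n(8s,\BB_\vark)&\le n(s,\BB_V)+3Z(s).
\end{split}
\end{equation}
\end{lem}
\begin{proof}
Call an edge $e$ heavy if $\eta(e)>s$, and for such an edge put
$N_e=\lceil(\eta(e)/s)^{1/2}\rceil\ge2$. Cut it into $N_e$ intervals $I$ of
equal mass with respect to the measure $dy/l_e+V\,dy/\!\int_eV$. This mass
is $2/N_e$, so the inequality between the arithmetic and geometric means
gives
\[ |I|\int_IV\,dy\le\eta(e)N_e^{-2}\le s. \]
The other edges are left uncut, and for them the bound $|I|\int_IV\le s$
holds with $I=e$.

Let $\CL\subset\Hcomp$ consist of the functions that vanish at all division
points of the heavy edges, the ends of these edges included. A heavy edge
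carries $N_e+1\le3(N_e-1)$ such points and contributes $N_e-1$ to $Z(s)$.
Hence $\operatorname{codim}\CL\le3Z(s)$.

Let $\varf\in\CL$, and let $v$ be an end of an edge $e$. Whether $e$ is
heavy or not, $\varf$ takes the value $\varf(v)$ at an endpoint of each
interval $I$ of $e$. By \eqref{osc},
$\int_IV|\varf-\varf(v)|^2\le s\int_I|\varf'|^2$. Each edge lies in two
stars, so summation gives
\begin{equation}\label{key}
\sum_{v\in\CV}\int_{\CS(v)}V|\varf-\varf(v)|^2dy\le2s\,\ba_\G[\varf],
\qquad\varf\in\CL.
\end{equation}
If $\varf-\varf(v)$ is replaced by $\varf$, the left-hand side turns into
$2\bb_V[\varf]$; if it is replaced by $\varf(v)$, we get
$\bb_\vark[R\varf]$. Using $|a+b|^2\le2|a|^2+2|b|^2$, we conclude that on
$\CL$
\[ \bb_V[\varf]\le\bb_\vark[R\varf]+2s\,\ba_\G[\varf],\qquad
\bb_\vark[R\varf]\le4\bb_V[\varf]+4s\,\ba_\G[\varf]. \]
In view of \eqref{RJ}, Lemma~\ref{var} applies to the map $R$ on $\CL$ and
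to the map $J$ on $J^{-1}\CL$, which also has codimension at most $3Z(s)$.
This yields the two inequalities \eqref{both}, the first one even with $3s$
in place of $8s$.
\end{proof}

\section{Metric graphs: Schatten classes and the Weyl formula}\label{final}
\subsection{A lower bound}
For the criterion we need, in addition, that the degrees be bounded:
\begin{equation}\label{deg}
\deg(v)\le\bd,\qquad v\in\CV.
\end{equation}

\begin{lem}\label{lower}
Assume \eqref{len} and \eqref{deg}. Then for every $s>0$
\[ \nu(\bd^2l_-^{-1}s,\vark)\le
(\bd+1)^3\min\{n(s,\BB_V),\,n(s,\BB_\vark)\}. \]
\end{lem}
\begin{proof}
Let $f_v$ be the indicator of the set formed by $v$ and its neighbors. It
is non-constant on at most $\bd^2$ edges, and $Jf_v=1$ on $\CS(v)$.
Therefore
\[ \ba_\G[Jf_v]=\ba_G[f_v]\le\bd^2l_-^{-1},\qquad
\bb_V[Jf_v]\ge\vark(v),\qquad\bb_\vark[f_v]\ge\vark(v). \]
Let $Y$ be any finite set of vertices on which $\vark>\bd^2l_-^{-1}s$, and
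let $Y'$ be a maximal subset of $Y$ with pairwise combinatorial distances
at least~$4$. The balls of radius $3$ centered in $Y'$ cover $Y$, so
$\#Y\le(\bd+1)^3\#Y'$. No edge meets the supports of two different
functions $f_v$, $v\in Y'$. Hence these functions are orthogonal with
respect to $\ba_G$ and $\bb_\vark$, and the functions $Jf_v$ are orthogonal
with respect to $\ba_\G$ and $\bb_V$. Their linear spans show that both
counting functions are at least $\#Y'$.
\end{proof}

\subsection{The criterion}
The next statement is Theorem~5.3 of \cite{RS10}, with the supplement that
$2^\circ$ is always a consequence of $1^\circ$.

\begin{thm}\label{main}
Assume \eqref{D}, \eqref{len} and \eqref{deg}. Fix one of the following
classes of operators: bounded, compact, $\GS_q$ or $\Sg_q$, where $q>1/2$.
Then $\BB_V$ lies in this class if and only if both conditions below hold.

$1^\circ$ The operator $\BB_\vark$ lies in the same class.

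$2^\circ$ The sequence $\vark$ lies in $\ell^\infty$, $c_0$, $\ell^q$ or
$\ell^q_w$, respectively.

\noindent Moreover, $1^\circ$ implies $2^\circ$. For the classes $\GS_q$
and $\Sg_q$ with $q<D/2$, also $2^\circ$ implies $1^\circ$.
\end{thm}
\begin{proof}
By Lemma~\ref{lower}, if at least one of the operators $\BB_V$, $\BB_\vark$
lies in the class, then $2^\circ$ holds.

Conversely, let $2^\circ$ hold. Since $\eta(e)\le l_+\vark(v)$ for either
end $v$ of $e$,
\[ Z(s)\le\bd\sum_{k=1}^\infty\nu(k^2s/l_+,\vark). \]
It follows that $Z$ is of the same type as $\nu(\cdot,\vark)$, in the sense
of Section~\ref{classes}. Indeed, for the first two types the series has
finitely many non-zero terms, and none for large $s$. For the other two we
apply \eqref{mink} and use $\sum k^{-2q}<\infty$. Now Lemma~\ref{compare}
shows that if one of the two operators lies in the class, then so does the
other.

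The last assertion is contained in Theorem~\ref{discr}.
\end{proof}

\begin{rem}
The same inequalities show that the (quasi-)norms of $\BB_V$ and
$\BB_\vark$ are equivalent, and that for $1/2<q<D/2$ they are equivalent to
the quasi-norm of $\vark$. In \cite{RS10} the necessity of $1^\circ$ is
deduced by restricting $\bb_V$ to piecewise linear functions. That step
calls for a converse to Lemma~4.3 of \cite{RS10}, which is not written out
there. The second inequality in \eqref{both} supplies it.
\end{rem}

\subsection{The case $q=1/2$}
Let $\BA_\G$ be the Kirchhoff Laplacian in $L^2(\G)$, generated by the form
$\ba_\G$ on $H^1(\G)$. For compact $\BB_V$, the Birman--Schwinger principle
\cite{Bir61} says that the number of negative eigenvalues of
$\BA_\G-\alpha V$ is
\[ N_-(\BA_\G-\alpha V)=n(\alpha^{-1},\BB_V),\qquad\alpha>0. \]
So the following result is Theorem~5.5 of \cite{RS10}. Condition
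\eqref{deg} is not needed for it.

\begin{thm}\label{weyl}
Assume \eqref{D} and \eqref{len}, and let $\eta_V\in\ell^{1/2}$. Then
\begin{equation}\label{half}
n(s,\BB_V)\le Cs^{-1/2}\sum_{e\in\CE}\eta_V(e)^{1/2},\qquad s>0,
\end{equation}
with $C=C(M,D,l_-)$, and
\begin{equation}\label{asymp}
\lim_{s\to0}s^{1/2}n(s,\BB_V)=\frac1\pi\int_\G\sqrt V\,dy.
\end{equation}
\end{thm}
\begin{proof}
We have
\[ Z(s)\le s^{-1/2}\sum_e\eta(e)^{1/2},\qquad
\sum_v\vark(v)^{1/2}\le2l_-^{-1/2}\sum_e\eta(e)^{1/2}. \]
Since $\min\{1,x^{D/2}\}\le x^{1/2}$, the estimate \eqref{half} follows
from \eqref{both} and \eqref{rlc}.

Let $U\ge0$ be a step function, equal to constants $u_i$ on finitely many
disjoint subintervals $I_i$ of the edges, and to zero elsewhere. The
functions that vanish at the ends of all $I_i$ form a subspace of finite
codimension. On this subspace the non-zero eigenvalues of the quotient
$\bb_U/\ba_\G$ are the Dirichlet ones, $u_i|I_i|^2(\pi k)^{-2}$, $k\ge1$.
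Hence \eqref{asymp} holds for $U$.

Given $V$ and $\vare\in(0,1)$, discard all but finitely many edges and
approximate $V$ in $L^1$ on the remaining ones. This produces a step
function $U\ge0$ with $\sum_e\eta_{|V-U|}(e)^{1/2}<\vare$. Then
\[ \Bigl|\int_\G\sqrt V\,dy-\int_\G\sqrt U\,dy\Bigr|
\le\int_\G|V-U|^{1/2}dy<\vare, \]
and $n(\vare s,\BB_{|V-U|})\le C(\vare/s)^{1/2}$ by \eqref{half}. As
$|\bb_V-\bb_U|\le\bb_{|V-U|}$, the variational principle gives
\begin{align*}
n(s,\BB_V)&\le n((1-\vare)s,\BB_U)+C(\vare/s)^{1/2},\\
n(s,\BB_V)&\ge n((1+\vare)s,\BB_U)-C(\vare/s)^{1/2}.
\end{align*}
Multiply by $s^{1/2}$, and let first $s\to0$ and then $\vare\to0$. This
proves \eqref{asymp}.
\end{proof}

The bound $l_e\ge l_-$ is not repeated in the statement of
\cite[Theorem~5.5]{RS10}, but it enters the proof given there, at the
passage from $\eta\in\ell^{1/2}$ to $\vark\in\ell^{1/2}$. It cannot be
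dropped. In the lattice $\Z^3$, shorten a sequence of widely separated
edges $e_j$ to the lengths $4^{-j}$. This increases $\ba_G$, and so
preserves the Nash inequality and with it \eqref{D}; see \cite{VCS}. Let
$V$ have integral $1$ on each $e_j$ and vanish elsewhere. Then
$\eta\in\ell^{1/2}$. On the other hand, if $f_j$ is the indicator of the
two ends of $e_j$, then $\ba_\G[Jf_j]=10$ and $\bb_V[Jf_j]=1$, so $\BB_V$
is not compact.

\end{document}
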